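\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\om}{{\bs\omega}}
\newcommand{\bnu}{{\bs\nu}}
\newcommand{\bxi}{{\bs\xi}}
\newcommand{\bn}{{\bs n}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Hamiltonization and integration of the Chaplygin--Veselova gyrostat without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a gyrostat in an arbitrary spherical support, with or without the
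Veselova constraint. This family contains Chaplygin's ball and the Veselova
system, but its general member has no axial symmetry. We find a reducing
multiplier and two compatible algebraic Poisson brackets for the whole family.
For the constrained system they combine into a single analytic bracket of rank
four, defined at all energies above an explicit bound. With no rotor and a
homogeneous constraint, this covers every motion except the equilibria, near
which no such bracket exists. We also give separating variables for the whole
family, and a transformation to the Clebsch case on the levels with real simple
branch points. In particular, we integrate Chaplygin's ball with the Veselova
constraint, a problem left open by Borisov and Mamaev.
\end{abstract}

Borisov and Mamaev \cite{BM} Hamiltonized Chaplygin's ball and the Veselova
system by extending Chaplygin's method of reducing multiplier \cite{Ch2}.
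Their method uses the symmetry about a fixed axis to pass to a system on a
two-dimensional configuration space. When the constraints of the two problems
are imposed together, this symmetry is in general lost, and \cite{BM} gives
neither a Poisson bracket nor quadratures for the combined system.

We first describe a family containing all three problems. We then construct its
Poisson structures directly on the unreduced phase space (Theorems \ref{t1}
and \ref{t2}). The last two sections contain the separation of variables
(Theorem \ref{t3}) and the transformations to the Clebsch and Neumann problems
(Theorems \ref{t4} and \ref{t5}).

\section{Gyrostat in a spherical support}

Consider a rigid body with a fixed point, with orientation $\bR\in SO(3)$ and
tensor of inertia $\bI_0=\diag(I_1,I_2,I_3)>0$. It carries a rotor with constant
gyrostatic momentum $\bs g_0$. We refer vectors to {\it fixed} axes
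$\bs e_1,\bs e_2,\bs e_3$, denote the angular velocity by $\om$, and put
$$
\bI=\bR\bI_0\bR^T,\quad \bs g=\bR\bs g_0,\quad \bs m=\bI\om+\bs g,\quad
\bnu=\bs m\times\om .
$$
The spherical shell of the body rolls on symmetric balls with fixed centers
\cite{F1}. These balls contribute a constant tensor
$\bG=\sum D_j(1-\bs\gamma_j\otimes\bs\gamma_j)$, where $D_j\ge0$ and the unit
vectors $\bs\gamma_j$ point to the contacts. There are no external forces. The
equations of motion are (see \cite{BM,BKM,J})
\begin{equation}\label{e1}
(\bI+\bG)\dot\om=\bnu+\mu\bs e_3,\qquad \dot\bR=\widehat\om\bR,
\end{equation}
where $\widehat\om\bxi=\om\times\bxi$. In the {\it free case} $\mu=0$. In the
{\it constrained case} $\mu$ is determined by the Veselova constraint
$\omega_3=b={\rm const}$.

For $\bs g_0=0$, the free case with $\bG=\diag(D_1,D_1,0)$ is Chaplygin's ball,
and the constrained case with $\bG=0$, $b=0$ is the Veselova system. The
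constrained case with one ball and $b=0$ is Chaplygin's ball with the Veselova
constraint \cite[Sec.~4]{BM}. For $\bs\gamma_1\perp\bs e_3$ it is the ball
rolling along a straight line \cite{VV}.

\smallskip
{\small {\bf Comment}. The Poisson brackets of \cite{BM0,BM} concern the
axisymmetric situation, where a potential may also be added. They were studied
further in \cite{BG,Ts}, and extended to gyrostats and to $b\ne0$ in
\cite{BBM}. Without this symmetry, Hamiltonization near a regular invariant
torus is covered by the general theory of \cite{BBM0}, which does not give a
global or algebraic bracket. In the absence of a rotor, quadratures are known
for Chaplygin's ball \cite{Ch1,Du}, for the Veselova system \cite{VV,F2} and for
the free spherical support \cite{BKM}. It is also shown in \cite{BKM,BBM} that
a rotor does not destroy integrability. We know of no earlier global bracket or
separation of variables for the general constrained system \eqref{e1}.\par}
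\smallskip

Equations \eqref{e1} do not change under $\bI_0\to\bI_0-\lambda_0$,
$\bG\to\bG+\lambda_0$, so we may assume that both tensors are positive definite.
In the constrained case only the upper left $2\times2$ block of $\bG$ matters.
After a rotation of the axes we can therefore write
$$
\bG=\diag(\Gamma_1,\Gamma_2,\varepsilon^{-1}),\quad \Gamma_1,\Gamma_2>0,\qquad
\bC=(\bI+\bG)^{-1},\quad D=\varepsilon\det(\bI+\bG).
$$
Both $\bC$ and $D$ are analytic at $\varepsilon=0$. There $D=\det{\bf A}>0$,
where ${\bf A}$ is the upper left block of $\bI+\bG$, and $\bC$ is
${\bf A}^{-1}$ bordered by zeros. Hence the two cases are described by one
system on $SO(3)\times\mathbb R^3$,
\begin{equation}\label{e2}
\dot\om=\bC\bnu,\qquad\dot\bR=\widehat\om\bR,
\end{equation}
with $\varepsilon>0$ in the free case and $\varepsilon=0$ in the constrained
case. This limit is due to Fedorov (see \cite{J}). Identities whose two sides
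are analytic at $\varepsilon=0$ need only be verified for $\varepsilon>0$, and
we use this throughout.

For $\varepsilon>0$ the vector $\bs M=\bs m+\bG\om$ and the energy
$h=\frac12(\om,(\bI+\bG)\om)$ are conserved. They give four integrals which
remain finite at $\varepsilon=0$:
\begin{equation}\label{e3}
\begin{gathered}
K_a=M_a=m_a+\Gamma_a\omega_a\quad(a=1,2),\qquad
b=\varepsilon M_3=\omega_3+\varepsilon m_3,\\
2H=2h-b^2/\varepsilon=(\om,\bI\om)+\Gamma_1\omega_1^2+\Gamma_2\omega_2^2
-2\omega_3m_3-\varepsilon m_3^2 .
\end{gathered}
\end{equation}
For $b=0$ the function $H$ is the energy. The affine map
$\om\mapsto(K_1,K_2,b)$ has determinant $D$, so $(\bR,K_1,K_2,b)$ are global
coordinates. We write $\bs K=(K_1,K_2)$.

The following objects depend on a parameter $\lambda$:
$$
\begin{gathered}
\bn=\bs m-\lambda\om,\qquad \bB=(\bI-\lambda)^{-1}+(\bG+\lambda)^{-1},\\
\Delta=\det(\bI_0-\lambda)\,(\lambda+\Gamma_1)(\lambda+\Gamma_2)(1+\varepsilon\lambda).
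\end{gathered}
$$
Since $\bn=(\bI-\lambda)\om+\bs g=\bs M-(\bG+\lambda)\om$, we have
\begin{equation}\label{e4}
\bB\bn=(\bI-\lambda)^{-1}\bs g+(\bG+\lambda)^{-1}\bs M.
\end{equation}
Multiplying by $\bn$ and using $(\om,\bs M-\bs g)=2h$, we obtain a generating
function of the integrals:
\begin{equation}\label{e5}
\begin{gathered}
-(\bn,\bB\bn)=r(\lambda)-\frac{K_1^2}{\lambda+\Gamma_1}-\frac{K_2^2}{\lambda+\Gamma_2},\\
r(\lambda)=2H+\frac{\lambda b^2}{1+\varepsilon\lambda}
-\bigl(\bs g_0,(\bI_0-\lambda)^{-1}\bs g_0\bigr).
\end{gathered}
\end{equation}

\section{Reducing multiplier and Poisson brackets}

Let $X_i$ be the right-invariant vector fields $\dot\bR=\widehat{\bs e}_i\bR$,
acting at fixed $K_1,K_2,b$, and let $\rho_i$ be the dual 1-forms. Thus
$[X_1,X_2]=-X_3$, $d\rho_3=\rho_1\wedge\rho_2$, and so on cyclically. We write
$$
X_\bxi=\sum\xi_iX_i,\quad \nabla f=(X_1f,X_2f,X_3f),\quad
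\dv\bxi=\sum X_i\xi_i,\quad \partial_a=\frac{\partial}{\partial K_a}.
$$
In these coordinates the vector field \eqref{e2} is $X_\om$. Put
$\bn_a=\bs m+\Gamma_a\om$; the $a$-th component of this vector is $K_a$. The
time substitution will be
\begin{equation}\label{e6}
N\,dt=d\tau,\qquad N=D^{-1/2},
\end{equation}
where the multiplier $N$ depends on $\bR$ only.

\begin{pro}\label{p1}
The following identities hold\/{\rm:}
\begin{gather}
\partial_aH=\omega_a,\qquad\nabla H=-\bnu,\label{e7}\\
\dv(N\om)=\dv(N\bs m)=0,\qquad
N\partial_1\bn_1=N\bs e_1+\nabla N\times\bs e_1.\label{e8}
\end{gather}
\end{pro}

{\it Proof}

Let $\varepsilon>0$ and $\Gamma_3=\varepsilon^{-1}$. We have
$X_\bxi\bI=[\widehat\bxi,\bI]$ and $X_\bxi\bs g=\bxi\times\bs g$.
Differentiating $2h=(\bs M-\bs g,\bC(\bs M-\bs g))$ gives \eqref{e7}.
Differentiating $(\bI+\bG)\om+\bs g=\bs M$ gives
$$
X_\bxi\om=\bC(\widehat{\bs m}-\bI\widehat\om)\bxi,\qquad
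X_\bxi\bs m=-\bG X_\bxi\om .
$$
Now $\bC\bI=1-\bC\bG$, and the matrices $\bC$ and
$\bG\bC\bI=\bG-\bG\bC\bG$ are symmetric. Taking traces, we find
$$
\dv\om=\tr(\bC\bG\widehat\om),\qquad \dv\bs m=\tr(\bC\bG\widehat{\bs m}).
$$
On the other hand,
$$
X_\bxi\ln N=-\tfrac12\tr\bigl(\bC[\widehat\bxi,\bI]\bigr)
=\tfrac12\tr\bigl(\bC[\widehat\bxi,\bG]\bigr)=-\tr(\bC\bG\widehat\bxi).
$$
Hence both divergences in \eqref{e8} vanish. In components the last formula reads
$$
\nabla\ln N=\bigl((\Gamma_2-\Gamma_3)C_{23},\,(\Gamma_3-\Gamma_1)C_{31},\,
(\Gamma_1-\Gamma_2)C_{12}\bigr),
$$
so that $\nabla\ln N\times\bs e_1=(\Gamma_1-\bG)\bC\bs e_1$. It remains to note
that $\bn_1=\bs M+(\Gamma_1-\bG)\om$ and $\partial_1\om=\bC\bs e_1$.
\bigskip

For a bivector $\pi$ we denote by $\pi\,dF$ the vector field
$f\mapsto\{f,F\}=\pi(df,dF)$.

\begin{teo}\label{t1}
For arbitrary $\bI_0$, $\bs g_0$, $\Gamma_1$, $\Gamma_2$ and $\varepsilon\ge0$, the bivectors
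\begin{equation}\label{e9}
\pi_1=\frac{X_{\bn_1}\wedge\partial_1-X_2\wedge X_3}{NK_1},\qquad
\pi_2=\frac{X_{\bn_2}\wedge\partial_2-X_3\wedge X_1}{NK_2}
\end{equation}
have the following properties\/{\rm:}

$1)$ on the invariant set $K_a\ne0$, $\pi_a$ is a Poisson structure of rank
four, and after the substitution \eqref{e6} the system \eqref{e2} becomes the
Hamiltonian field $\pi_a\,dH$;

$2)$ $\pi_1$ and $\pi_2$ are compatible on the set $K_1K_2\ne0$.
\end{teo}

{\it Proof}

Put $\sigma_\bxi=\xi_1\rho_2\wedge\rho_3+\xi_2\rho_3\wedge\rho_1+\xi_3\rho_1\wedge\rho_2$.
On a four-dimensional manifold where $K_2$ and $b$ are constant, consider the form
$$
\Theta=N(dK_1\wedge\rho_1+\sigma_{\bn_1}).
$$
Since $d(N\rho_1)=\sigma_{N\bs e_1+\nabla N\times\bs e_1}$, the identities
\eqref{e8} give
$$
d\Theta=dK_1\wedge\bigl(\sigma_{N\partial_1\bn_1}-d(N\rho_1)\bigr)
+\dv(N\bn_1)\,\rho_1\wedge\rho_2\wedge\rho_3=0.
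$$
Writing $\bn_1=(K_1,x,y)$, we have
$$
\Theta=N\bigl[(dK_1+x\rho_3-y\rho_2)\wedge\rho_1+K_1\rho_2\wedge\rho_3\bigr].
$$
Thus $\Theta$ is symplectic for $K_1\ne0$. With the convention
$i_{\pi dF}\Theta=-dF$, its inverse is
$$
N^{-1}\bigl[X_1\wedge\partial_1+K_1^{-1}(X_3-x\partial_1)\wedge(X_2+y\partial_1)\bigr]=\pi_1 .
$$
From \eqref{e7} and $\bn_1\times\om=\bnu$ we get $i_{X_\om}\Theta=-N\,dH$.
This proves 1) for $\pi_1$. For $\pi_2$ we permute the axes cyclically while
$\varepsilon>0$, and then pass to the limit.

Let $F_a=K_a^2/2$. By \eqref{e9},
\begin{equation}\label{e10}
\begin{gathered}
\pi_a\,dH=N^{-1}X_\om,\qquad \pi_a\,dF_a=N^{-1}X_{\bn_a},\\
\pi_1\,dF_2=\pi_2\,dF_1=\pi_a\,db=0 .
\end{gathered}
\end{equation}
Since $\bn_2-\bn_1=(\Gamma_2-\Gamma_1)\om$, each field in \eqref{e10} is
Hamiltonian for both structures, and hence preserves both. The contraction of
the Schouten bracket $[\pi_1,\pi_2]$ with $dF$ equals, up to sign,
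${\cal L}_{\pi_1dF}\pi_2+{\cal L}_{\pi_2dF}\pi_1$. It therefore vanishes for
$F=H,F_1,F_2,b$. These four differentials are independent where $\bnu\ne0$,
and a trivector in dimension six annihilated by four independent covectors is
zero. The remaining points are covered by continuity in the phase variables and
the parameters.

{\small
\begin{rem}
The term $\Gamma_1\sigma_\om$ in $\Theta/N$ does not affect the equations of
motion, but is needed for $d\Theta=0$. It is a gauge term in the sense of
\cite{BG}. The search for a pencil was suggested by the multi-Hamiltonian
structure of the Mumford system \cite{PV}.
\end{rem}}

\section{Global bracket for the Veselova constraint}

Each bracket \eqref{e9} has a pole. We now remove both poles by combining the
brackets with coefficients which are Casimir functions of the combination itself.

In this section $\varepsilon=0$ and $b$ is fixed, so the phase space is
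$SO(3)\times\mathbb R^2$. We number the axes so that
$\delta=\Gamma_2-\Gamma_1\ge0$, and define $H_*$ by
\begin{equation}\label{e11}
2H_*=\Gamma_2b^2+\bigl(\bs g_0,(\bI_0+\Gamma_1)^{-1}\bs g_0\bigr)
+\delta\,\bigl|(\bI_0+\Gamma_1)^{-1}\bs g_0\bigr|^2 .
\end{equation}
For $c\in[0,1]$ put $c_1=c$, $c_2=1-c$, $\lambda_c=-\Gamma_1-\delta c$, and
\begin{equation}\label{e12}
\begin{gathered}
S_1=\bs K^2-\delta c_2r(\lambda_c),\qquad S_2=\bs K^2+\delta c_1r(\lambda_c),\\
\Psi(c)=c_1K_2^2-c_2K_1^2-\delta c_1c_2r(\lambda_c)=c_1S_1-K_1^2=K_2^2-c_2S_2 .
\end{gathered}
\end{equation}

\begin{teo}\label{t2}
In the domain $H>H_*$ the equation $\Psi(c)=0$ has exactly one root in $[0,1]$.
This root is an analytic function on the domain, algebraic in the integrals,
and $S_1,S_2>0$ at the root. The bivector
\begin{equation}\label{e13}
\Pi=\frac{K_1}{NS_1}\bigl(X_{\bn_1}\wedge\partial_1-X_2\wedge X_3\bigr)
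+\frac{K_2}{NS_2}\bigl(X_{\bn_2}\wedge\partial_2-X_3\wedge X_1\bigr)
\end{equation}
is an analytic Poisson structure of rank four at every point of the domain,
with Casimir function $c$. After the substitution \eqref{e6} the constrained
system becomes the Hamiltonian field $\Pi\,dH$.
\end{teo}

{\it Proof}

1) {\it The root.} For $H>H_*$ and $-\Gamma_2\le\lambda\le-\Gamma_1$, formula
\eqref{e5} gives
\begin{equation}\label{e14}
r(\lambda)>\delta\,|(\bI-\lambda)^{-1}\bs g|^2,\qquad
r'(\lambda)\ge-|(\bI-\lambda)^{-1}\bs g|^2 .
\end{equation}
The $a$-th component of $\bn$ is $K_a-(\lambda+\Gamma_a)\omega_a$, so \eqref{e5}
can also be written as
$$
r(\lambda)=-\bigl(\bn,(\bI-\lambda)^{-1}\bn\bigr)
+\sum_{a=1}^2\bigl(2K_a\omega_a-(\lambda+\Gamma_a)\omega_a^2\bigr).
$$
Setting $\lambda=-\Gamma_1$ and using $r>0$, we see that $\bs K\ne0$. We also
see that, if $K_1=0$, then
\begin{equation}\label{e15}
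K_2^2-\delta r(-\Gamma_1)=(K_2-\delta\omega_2)^2
+\delta\bigl(\bn_1,(\bI+\Gamma_1)^{-1}\bn_1\bigr).
\end{equation}

A root exists because $\Psi(0)\le0\le\Psi(1)$. We claim that the derivative
$$
\Psi'(c)=S_1+\delta c_1\bigl(r(\lambda_c)+\delta c_2r'(\lambda_c)\bigr)
$$
is positive at every root in $[0,1]$. For $\delta=0$ it equals $\bs K^2$. Let
$\delta>0$. If $c>0$, then $S_1=K_1^2/c\ge0$ and the claim follows from
\eqref{e14}. If $c=0$, then $K_1=0$ and $\Psi'(0)=S_1$ is the expression
\eqref{e15}. This can vanish only when $\bn_1=0$. In that case
$\om=-(\bI+\Gamma_1)^{-1}\bs g$ and $r(-\Gamma_1)=\delta\omega_2^2$, contrary to
\eqref{e14}.

Hence the root is unique and simple, and so it is analytic. Clearly $S_2>0$,
and we have just shown that $S_1>0$ if $c=0$. If $c>0$, then $K_1\ne0$ by
uniqueness, and again $S_1=K_1^2/c>0$.

2) {\it The Jacobi identity.} By continuity it suffices to work where
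$K_1K_2\ne0$. Since $c_a=K_a^2/S_a$, we have $\Pi=c_1\pi_1+c_2\pi_2$ there. In
particular, $\Pi\,dH=N^{-1}X_\om$. Differentiating the equation $\Psi=0$ and
using \eqref{e10}, we obtain
$$
-\tfrac12\Psi'(c)\,\Pi\,dc=\Pi\,(c_1dF_2-c_2dF_1-\delta c_1c_2\,dH)
=\frac{c_1c_2}N\bigl(X_{\bn_2}-X_{\bn_1}-\delta X_\om\bigr)=0 .
$$
By Theorem \ref{t1}, only terms containing $dc$ can survive in $[\Pi,\Pi]$.
Therefore
$$
[\Pi,\Pi]=\pm2\,(\Pi\,dc)\wedge(\pi_1-\pi_2)=0 .
$$

3) {\it The rank.} Put $k_a=K_a/S_a$, so that $k_1K_1+k_2K_2=1$. Since
$\bn_1\times\bn_2=\delta\bnu$, the components of $\frac12N^2\,\Pi\wedge\Pi$ are,
up to sign,
$$
k_1(1-\delta k_2\omega_2),\qquad k_2(1+\delta k_1\omega_1),\qquad \delta k_1k_2\bnu .
$$
Suppose they all vanish. As $(k_1,k_2)\ne0$, the first two force
$\delta k_1k_2\ne0$ and $\omega_1=-1/(\delta k_1)$. In particular, $0<c<1$. The
third gives $\bs m=\lambda\om$ for some $\lambda$. Then
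$c=k_1K_1=-(\lambda+\Gamma_1)/\delta$, that is, $\bn(\lambda_c)=0$. By \eqref{e5},
$$
\Psi(c)=\delta c_1c_2\,(\bn,\bB\bn)\big|_{\lambda=\lambda_c}
$$
identically in $c$. So the root would be multiple, which contradicts step 1).
\bigskip

For the system of \cite[Sec.~4]{BM}, and more generally whenever $\bs g_0=0$ and
$b=0$, we have $H_*=0$ and $r=2H$. The denominators in \eqref{e13} are then
$$
S_1=\tfrac12\Bigl(\bs K^2-2\delta H+\sqrt{(\bs K^2-2\delta H)^2+8\delta HK_1^2}\Bigr),
\qquad S_2=S_1+2\delta H .
$$
Thus {\it Chaplygin's ball with the Veselova constraint is Hamiltonian, after the
time substitution, on the entire complement of its equilibria}. This domain
cannot be enlarged.

\begin{pro}\label{p2}
Let $\bs g_0=0$, $b=0$. In no neighborhood of an equilibrium is there a smooth
Poisson structure $\pi$ with $\pi\,dH=fX_\om$, where $f$ is smooth and nowhere zero.
\end{pro}

{\it Proof}

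The equilibria form the manifold $Z=\{\bs K=0\}$. By \eqref{e7},
$dH=\omega_1dK_1+\omega_2dK_2+O(\bs K^2)$. Comparing the terms linear in $\om$,
we get $\pi\,dK_a=fX_a$ on $Z$. These two fields are tangent to $Z$, so
$\{K_1,K_2\}=0$ on $Z$. Hence $d\{K_1,K_2\}$ is a combination of $dK_1$ and
$dK_2$ there. By the Jacobi identity, $[fX_1,fX_2]$ is then a combination of
$X_1$ and $X_2$. This contradicts $[X_1,X_2]=-X_3$.

{\small
\begin{rem}
The obstruction in Proposition \ref{p2} is the nonintegrability of the
constraint, as it is for the standard nonholonomic bracket \cite{SM}.
\end{rem}

\begin{rem}
For $\delta=0$ we have $c_a=K_a^2/\bs K^2$, and steps 2) and 3) are valid on the
set $\bs K\ne0$ for every $\varepsilon\ge0$. The bracket is then invariant under
the rotations generated by $X_3+K_1\partial_2-K_2\partial_1$. For a potential
$V(\bR)$ with $X_3V=0$, formula \eqref{e13} gives
$N\,\Pi\,dV=-\sum(X_aV)\partial_a$ modulo this generator, which is the torque of
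the potential forces. Passing to the quotient, we recover on this set the
Hamiltonization of Chaplygin's ball and the Veselova system with an
axisymmetric potential \cite{BM0,BM,BBM}.
\end{rem}}

\section{Separation of variables}

We return to arbitrary $\varepsilon\ge0$. The invariant set $\bnu=0$ consists of
equilibria and permanent rotations, so we assume $\bnu\ne0$. Introduce the
polynomials
\begin{gather}
W(\lambda)=-\Delta\,(\bn,\bB\bn)=\Delta(\lambda)\Bigl(r(\lambda)
-\frac{K_1^2}{\lambda+\Gamma_1}-\frac{K_2^2}{\lambda+\Gamma_2}\Bigr),\label{e16}\\
U(\lambda)=D\Bigl[\bigl(\bnu,(\bI-\lambda)\bnu\bigr)
-\bigl((\bI-\lambda)\bnu,\bC(\bI-\lambda)\bnu\bigr)\Bigr]
=-\kappa(\lambda-u)(\lambda-v),\label{e17}
\end{gather}
where $\kappa=D(\bnu,\bC\bnu)$. The coefficients of $W$ are first integrals. Its
leading term is $-2h\varepsilon\lambda^6$ if $\varepsilon>0$, is
$-b^2\lambda^6$ if $\varepsilon=0$, $b\ne0$, and is $-2H\lambda^5$ if
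$\varepsilon=b=0$. In each case the leading coefficient is negative.

\begin{teo}\label{t3}
For every motion of the system \eqref{e2} with $\bnu\ne0$,

$1)$ the roots of $U$ are real and can be labeled so that $u<0<v$; they are
finite, except that for $\varepsilon=b=0$ one may have $u=-\infty$ at isolated
instants;

$2)$ in the time \eqref{e6} they satisfy
\begin{equation}\label{e18}
(u-v)^2\Bigl(\frac{du}{d\tau}\Bigr)^2=4W(u),\qquad
(u-v)^2\Bigl(\frac{dv}{d\tau}\Bigr)^2=4W(v);
\end{equation}

$3)$ if $W$ has no multiple roots, then neither $u$ nor $v$ is constant, and,
with suitable branches of the radicals, we have the Abel--Jacobi equations on the
genus two curve $y^2=W(\lambda)${\rm:}
\begin{equation}\label{e19}
\frac{du}{\sqrt{W(u)}}+\frac{dv}{\sqrt{W(v)}}=0,\qquad
\frac{u\,du}{\sqrt{W(u)}}+\frac{v\,dv}{\sqrt{W(v)}}=2\,d\tau .
\end{equation}
\end{teo}

{\it Proof}

From $\bB=(\bI-\lambda)^{-1}(\bI+\bG)(\bG+\lambda)^{-1}$ we find
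$$
\det\bB=D/\Delta,\qquad \bB^{-1}=(\bI-\lambda)-(\bI-\lambda)\bC(\bI-\lambda),
\qquad U=D(\bnu,\bB^{-1}\bnu).
$$
The matrix $\bB(0)$ is positive definite, so $U(0)>0$. Hence $u<0<v$ whenever
$\kappa>0$.

The equality $\kappa=0$ requires $\varepsilon=0$ and $\bnu\parallel\bs e_3$, and
then $b=m_3=0$. At such an instant $U$ is linear with slope $-D\bnu^2$, so only
$u$ becomes infinite. If $\kappa$ vanished identically, we would have
$\dot\om=0$ and $\dot{\bs m}=\bI\dot\om-\bnu=-\bnu$, contradicting $m_3\equiv0$.
The motion is analytic, so 1) follows.

Consider the symmetric bilinear form
\begin{equation}\label{e20}
Q(\bxi,\bs\eta)=D\bigl(\bn\times\bxi,\bB^{-1}(\bn\times\bs\eta)\bigr)
=-W\,(\bxi,\bB\bs\eta)-\Delta\,(\bxi,\bB\bn)(\bs\eta,\bB\bn).
\end{equation}
The second equality is the Lagrange identity for the matrix $\bB$. By \eqref{e4},
$Q(\bxi,\bxi)$ is a quadratic form in the six variables $(\bR^T\bxi,\bxi)$ whose
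coefficients are constant along the motion. These coefficients are polynomials
in $\lambda$, the parameters and the integrals, because the double poles of the
two terms of $Q/\Delta$ cancel. Since $\bn\times\om=\bnu$ and
$\frac d{dt}(\bR^T\om)=\bR^T\dot\om$, we get
$$
U=Q(\om,\om),\qquad \dot U=2Q(\om,\dot\om).
$$
The equations of motion give
$$
(\bn\times\om)\times(\bn\times\dot\om)=(\bnu,\dot\om)\,\bn=(\kappa/D)\,\bn .
$$
We apply the Lagrange identity again, now to the matrix $\bB^{-1}$, whose
adjugate is $(\Delta/D)\bB$. The result is
\begin{equation}\label{e21}
\tfrac14\dot U^2-U\,Q(\dot\om,\dot\om)=\frac{\kappa^2}D\,W .
\end{equation}
At $\lambda=u$ we have $U=0$ and $\dot U=\kappa(u-v)\dot u$, and similarly at
$\lambda=v$. This proves \eqref{e18}.

Let the roots of $W$ be simple. At each of them the above form in six variables
has rank at most one. This is clear from \eqref{e20} if $\Delta\ne0$ at the root,
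and follows in general by a small change of the parameters and the integrals.
Suppose that $u$ or $v$ is constant. By \eqref{e18} it is a root $\lambda_j$ of
$W$. At $\lambda_j$ the form is, up to sign, the square of a linear form with
constant coefficients. This linear form vanishes on $(\bR^T\om,\om)$ for all $t$,
and hence also on $(\bR^T\dot\om,\dot\om)$. So $U$, $\dot U$ and
$Q(\dot\om,\dot\om)$ all vanish at $\lambda_j$. By \eqref{e21}, $\lambda_j$ is a
multiple root of $W$, a contradiction.

Finally, \eqref{e19} follows on choosing $2\sqrt{W(u)}=(u-v)\,du/d\tau$ and
$2\sqrt{W(v)}=(v-u)\,dv/d\tau$.
\bigskip

When the roots $\lambda_j$ of $W$ are simple, the motion is recovered from $u$
and $v$ algebraically. Let $\bs\Omega=\bR^T\om$, and define polynomials $\alpha$
and $\beta$ by
$$
\begin{aligned}
\frac\alpha\Delta&=(\om,\bB\om)=\sum_{i=1}^3\frac{\Omega_i^2}{I_i-\lambda}
+\sum_{a=1}^2\frac{\omega_a^2}{\lambda+\Gamma_a}
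+\frac{\varepsilon\omega_3^2}{1+\varepsilon\lambda},\\
\frac\beta\Delta&=(\om,\bB\bn)=\sum_{i=1}^3\frac{g_{0i}\Omega_i}{I_i-\lambda}
+\sum_{a=1}^2\frac{K_a\omega_a}{\lambda+\Gamma_a}
+\frac{b\,\omega_3}{1+\varepsilon\lambda}.
\end{aligned}
$$
By \eqref{e20}, $\Delta U=-W\alpha-\beta^2$, which determines $\beta(\lambda_j)^2$.
Also, $\lambda\beta/W\to1$ as $\lambda\to\infty$ in each of the three cases listed
after \eqref{e17}. Expansion in partial fractions therefore gives
\begin{equation}\label{e22}
\begin{gathered}
\frac\beta W=\frac{\sum_j\zeta_j/(\lambda-\lambda_j)}{\sum_j\zeta_j},\qquad
\kappa=\Bigl(\sum_j\zeta_j\Bigr)^{-2},\qquad \alpha=-\frac{\Delta U+\beta^2}W,\\
\zeta_j=\frac{\sqrt{\Delta(\lambda_j)(\lambda_j-u)(\lambda_j-v)}}{W'(\lambda_j)} .
\end{gathered}
\end{equation}

The residues of $\alpha/\Delta$ and $\beta/\Delta$ now yield $\bs\Omega$ and $\om$
(for $\varepsilon=0$ we already know $\omega_3=b$). If two poles coincide, the
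residues give the length of the corresponding planar component of the velocity
and its scalar product with that of $\bs g_0$ or $\bs M$. This suffices, because
$W$ would have a multiple root if the latter component were zero, or if three
poles coincided.

Next, $m_a=K_a-\Gamma_a\omega_a$ and $|\bs m|=|\bI_0\bs\Omega+\bs g_0|$ give
$\bs m$. The rotation $\bR$ is then determined by $\bR\bs\Omega=\om$ and
$\bR(\bI_0\bs\Omega+\bs g_0)=\bs m$. All signs are fixed by the initial data and
analytic continuation. The original time is $t=\int\sqrt D\,d\tau$.

{\small
\begin{rem}
Relation \eqref{e21} is an identity of Jacobi--Mumford type \cite{Mu}. The choice
of $U$ comes from Klein's parametrization of the singular lines of a quadratic
line complex \cite{Hu}, with $(\bs\Omega,\om)$ regarded as a point of the quadric
$\bs\Omega^2=\om^2$. For the algebraic geometry of Chaplygin's ball itself, see
\cite{Du}.
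\end{rem}}

\section{Clebsch and Neumann problems}

In \cite{BM}, Chaplygin's ball without a rotor is transformed to the Clebsch case
on the zero level of the area integral. The next theorem allows any area
constant, rotor, support and Veselova constraint.

\begin{teo}\label{t4}
Consider a motion with $\bnu\ne0$ for which the roots of $W$ are real and simple.
There exist a root $\lambda_*$ of $W$ and a matrix
${\bf a}=\diag(a_1,a_2,a_3)$, expressed through the roots of $W$, with the
following property. Put
$$
z_1=\frac1{u-\lambda_*},\quad z_2=\frac1{v-\lambda_*},\quad
s_i^2=\frac{(a_i-z_1)(a_i-z_2)}{P'(a_i)},\quad P(z)=\prod_{i=1}^3(z-a_i).
$$
Then, with signs chosen so that it is analytic, the unit vector $\bs s(\tau)$
moves according to the Kirchhoff equations on $e(3)$ with $(\bs L,\bs s)=0$ and
the Clebsch Hamiltonian
\begin{equation}\label{e23}
{\cal H}=\tfrac12(\bs L,{\bf a}\bs L)+\tfrac12W'(\lambda_*)\,(\bs s,(\adj{\bf a})\bs s).
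\end{equation}
\end{teo}

{\it Proof}

If $\deg W=5$, we count $\infty$ as a sixth root. The set $W\ge0$ then consists
of three disjoint arcs of the real projective line. By \eqref{e18}, each of $u$,
$v$ stays in one arc. These two arcs are different, because $u<0<v$, while $W<0$
at $\lambda=0$ and for large positive $\lambda$. Let $\lambda_*$ be a finite end
of the third arc.

The polynomial $\widetilde W(z)=z^6W(\lambda_*+1/z)$ has degree five and leading
coefficient $W'(\lambda_*)$. The variables $z_1$, $z_2$ lie in two disjoint
bounded intervals whose ends are roots of $\widetilde W$. Let $a_1$, $a_2$ be the
ends of the left interval and $a_3$ the right end of the other one. The
expressions for $s_i^2$ are then nonnegative analytic functions of $\tau$ with
sum $1$, so they have analytic square roots. Write $\widetilde W=Pq$, where
$q=q_2z^2+q_1z+q_0$ and $q_2=W'(\lambda_*)$. Equations \eqref{e18} become
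\begin{equation}\label{e24}
\frac{dz_1}{d\tau}=\frac{2z_2y_1}{z_2-z_1},\qquad
\frac{dz_2}{d\tau}=\frac{2z_1y_2}{z_1-z_2},\qquad y_i^2=P(z_i)q(z_i).
\end{equation}

The variables $z_1$, $z_2$ are sphero-conical coordinates of $\bs s$. In these
coordinates and their conjugate momenta, the Hamiltonian \eqref{e23} has the
classical separated form
$$
2{\cal H}=\frac{4z_2P(z_1)p_1^2-4z_1P(z_2)p_2^2}{z_2-z_1}+q_2z_1z_2 .
$$
The relations $4P(z_i)p_i^2=q(z_i)$ define an invariant level, on which
$2{\cal H}=q_0$. On this level Hamilton's equations coincide with \eqref{e24},
with $y_i=2P(z_i)p_i$. By Theorem \ref{t3}, there is an interval of time on
which $y_1y_2\ne0$. On that interval $\bs s(\tau)$ agrees with a solution of the
Clebsch problem. The latter exists for all $\tau$, since the second integral
$\bs L^2-q_2(\bs s,{\bf a}\bs s)$ has compact levels. Both curves are analytic, so
they agree for all $\tau$.
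\bigskip

For Chaplygin's ball with the Veselova constraint there is a simpler
transformation, valid on every level with $H>0$. For $\Gamma_1=\Gamma_2$ it is
the correspondence of Veselov and Veselova \cite{VV}.

\begin{teo}\label{t5}
Let $\varepsilon=b=0$, $\bs g_0=0$ and $H>0$. In the time
$\sigma=\sqrt{2H}\,\tau$, the vector $\bs\gamma=\bR^T\bs e_3$ is a solution of the
Neumann problem on the unit sphere with potential
$\frac12(\bs\gamma,\bI_0\bs\gamma)$. The orientation $\bR$ is recovered from this
solution without further integration.
\end{teo}

{\it Proof}

We identify the plane $\bs e_3^\perp$ with $\mathbb R^2$. Let ${\bf J}$ be the
upper left block of $\bI$, and put
$$
\bs j=(I_{13},I_{23}),\qquad \bs p=\sqrt{D/(2H)}\;\bs e_3\times\om\ne0 .
$$
With a prime denoting $d/d\sigma$, the kinematic equations give
$$
\bs\gamma'=\bR^T\bs p,\qquad {\bf J}'=-\bs p\otimes\bs j-\bs j\otimes\bs p .
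$$
We have $\bs K={\bf A}\om$, $2H=(\om,{\bf A}\om)$ and $D=\det{\bf A}$. For a
symmetric $2\times2$ matrix these relations imply
${\bf A}-\bs K\otimes\bs K/(2H)=\bs p\otimes\bs p$. Therefore
\begin{equation}\label{e25}
{\bf J}-\bs p\otimes\bs p=\frac{\bs K\otimes\bs K}{2H}-\diag(\Gamma_1,\Gamma_2)={\rm const}.
\end{equation}
Differentiating, we get $(\bs p'+\bs j)\otimes\bs p+\bs p\otimes(\bs p'+\bs j)=0$,
whence $\bs p'=-\bs j$. Since $\om\times\bs p\parallel\bs e_3$, it follows that
$\bs\gamma''+\bI_0\bs\gamma\parallel\bs\gamma$. This is the Neumann equation.

In the body axes, the left-hand side of \eqref{e25} is the restriction of the
form $\bI_0-\bs\gamma'\otimes\bs\gamma'$ to $\bs\gamma^\perp$, that is, Moser's
matrix of the Neumann problem \cite{Mo}. By \eqref{e25} this form is positive on
$\bs p^\perp$ and negative on $\bs K^\perp$, so its eigenvalues are distinct. Its
eigenvectors are fixed in space, and together with $\bs\gamma$ they determine $\bR$.
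\bigskip

Theorems \ref{t3} and \ref{t5} settle the question of quadratures raised in
\cite[Sec.~4]{BM}. One question on the constrained system remains. If
$\bs g_0\ne0$ or $b\ne0$, then for $H\le H_*$ Theorem \ref{t1} gives a bracket on
each of the sets $K_1\ne0$ and $K_2\ne0$. We have not determined whether a single
regular bracket exists at these energies.

\end{document}
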